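# Percolation of parallel squares in a single-cluster growth model: a logarithmic law for mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Percolation of parallel squares in the Leath–Alexandrowicz growth model is studied analytically. At each attempt, an active $k\times k$ square is offered to the cluster with probability $\rho$, and a blocked $m\times m$ square otherwise. For equal sizes (E-problem), the threshold is enclosed between two ordinary site percolation constants for every $k$. For mixtures (M-problem), simulations had indicated that the critical area fraction $p_c$ approaches 1 as $r=k/m$ grows. This is proved here, and the exact order of the approach is found: $1-p_c$ lies between constant multiples of $r^{-2}\ln r$. The critical value of $\rho$ therefore tends to zero, like $1/\ln r$. For any fixed $\rho>0$, the cluster is infinite with probability tending to 1. Per attempt, very small blocked squares thus hinder growth less than large ones.

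## 1. Introduction

The irreversible deposition of extended objects is commonly described by random sequential adsorption (RSA) [1]. For $k\times k$ squares on the square lattice, simulations find percolation only at $k\le3$ [2]. Mixtures of very different sizes have also been examined. Pointlike and finite particles on a line were treated exactly in [3], and monomers with squares were simulated in [4]. Proofs concerning percolation are scarce. Examples are those for RSA with nearest-neighbour exclusion [5] and for jammed needles [6].

In the Leath–Alexandrowicz (LA) method [7, 8], particles are added only at the perimeter of one cluster. Kriuchevskyi, Bulavin, Tarasevich and Lebovka [9] simulated this growth for active $k\times k$ and blocked $m\times m$ squares with $k\le64$. For $m=k$ (E-problem), they found a slowly increasing threshold and conjectured the limit 0.75. For mixtures (M-problem), they found $p_c$ close to 1 at $k\ge10m$, and concluded that small blocked squares suppress percolation efficiently. They proposed no law for $1-p_c$. Table 1 collects the estimates.

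**Table 1.** Earlier numerical estimates, as reported in [9]. For RSA, $p_c$ is a coverage. For LA growth, it is the area fraction (2.1).

| Model | Sizes | $p_c$ |
|---|---|---|
| RSA | $k=2$; $k=3$ | 0.601; 0.621 |
| RSA | $k\ge4$ | no percolation |
| LA, E-problem | $k=2$ | 0.60 |
| LA, E-problem | $k\to\infty$ | 0.75 (conjecture) |
| LA, M-problem | $k=2$, $m=1$ | 0.782 |
| LA, M-problem | $k\ge10m$ | close to 1 |

The closest later study simulates the single-cluster growth of linear $k$-mers among defects placed in advance [10]. To my knowledge, no bound on the thresholds of the model of [9] has been proved.

The main result below is the law $1-p_c\asymp(m/k)^2\ln(k/m)$ for the M-problem at large $k/m$, where $\asymp$ denotes equality up to constant factors. Section 2 defines the model. Section 3 treats the E-problem and then the M-problem, and section 4 lists what remains open.

## 2. Description of models and details of analysis

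The growth on $\mathbb Z^2$ proceeds as follows, with $1\le m\le k$ and $0<\rho<1$.

1. Begin with one active $k\times k$ square.
2. Pick uniformly a perimeter site, that is, an empty site with $d\ge1$ active nearest neighbours. Pick uniformly one of these neighbours, and one of the two directions along the side of its square.
3. Draw a trial square, active $k\times k$ with probability $\rho$ and blocked $m\times m$ otherwise. It has the chosen site as a corner, and extends away from the neighbour and in the chosen direction.
4. Deposit the trial square if it is vacant. Return to step 2 as long as some deposition is possible.

This is the algorithm of [9], with its two equiprobable placements read as in step 3. The auxiliary monomer to which the first square is attached there is omitted.

Put $r=k/m$ and $\lambda=\rho/(1-\rho)$. The predefined area fraction of active squares is

$$p=\frac{\rho k^2}{\rho k^2+(1-\rho)m^2},\qquad\text{so that}\qquad 1-p=\frac1{1+\lambda r^2}.\tag{2.1}$$

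Let $\theta$ be the probability that the cluster is infinite. Monotonicity of $\theta$ is not assumed. Every bound on $p_c$ below holds for both $\inf\{p:\theta>0\}$ and $\sup\{p:\theta=0\}$, and likewise for $\rho_c$.

The *position* $z$ of a $k\times k$ square is its displacement from the first square. Its *cell* is $\lceil z/k\rceil\in\mathbb Z^2$. Disjoint $k\times k$ squares have different cells. An active square is a *child* of the square selected in step 2.

Let $p_s$ be the site threshold of the square lattice. Let $p_{24}$ be the site threshold when each site is joined to the other 24 sites of its $5\times5$ neighbourhood. A $*$-path may take nearest-neighbour and diagonal steps. Three classical facts are used.

- **(F1)** The site threshold for $*$-paths is $1-p_s$. If a finite set $D\subset\mathbb Z^2$ contains the origin, then the origin is surrounded by a $*$-circuit of sites outside $D$, each a nearest neighbour of a site of $D$ [11].
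- **(F2)** The bond threshold of the square lattice is $1/2$ [12].
- **(F3)** In these independent models, the mean cluster size is finite below the threshold [13, 14].

## 3. Results and discussion

### 3.1. Squares of equal size (E-problem)

Here $p=\rho$.

**Theorem 1.** *For every $k$,*

$$1-p_s\le p_c\le1-p_{24}\le p_s^{1/4}.\tag{3.1}$$

The proved bound $p_s\le0.679492$ [15] gives $0.320\le p_c\le0.908$. The numerical values $p_s\approx0.592746$ and $p_{24}\approx0.164712$ [16] narrow this to $0.407\le p_c\le0.836$.

*Proof.* Mark the cells in advance, independently, as active with probability $\rho$ and blocked otherwise. Give each new square the mark of its cell. No mark is read twice, so the growth has the correct law.

Touching squares have $*$-adjacent cells. An infinite cluster therefore requires an infinite $*$-path of active marks, and (F1) gives the first inequality.

Now let $1-\rho<p_{24}$, and suppose that growth stops. Apply (F1) to the set of positions at which a square would overlap an active square. A square at any position $w$ of the resulting circuit touches an active square and overlaps none. If vacant, it could still be deposited. It therefore overlaps a blocked square, at a position $z(w)$ with $\|z(w)-w\|_\infty\le k-1$.

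For consecutive $w$, the positions $z(w)$ differ by at most $2k-1$ in each coordinate, so their cells differ by at most 2. These cells thus lie in one blocked cluster of the 24-neighbour lattice. The circuit crosses both horizontal half-axes. Hence this cluster contains a cell $(i,j)$ with $i\ge1$ and $j\in\{0,1\}$, and has at least $i/2$ cells.

Condition on all marks in $[-N,N]^2$ being active. This has positive probability, forces $i>N$, and only shrinks blocked clusters. The conditional probability of stopping is at most $2\sum_{i>N}\mathsf P(|\mathcal C|\ge i/2)$, where $\mathcal C$ is the unconditioned blocked cluster of a cell. By (F3), this is below 1 for large $N$. Thus $\theta>0$.

Finally, group the cells into $2\times2$ blocks. A blocked 24-neighbour path gives a $*$-path of blocks that each contain a blocked mark. Such blocks have density $1-\rho^4$, and (F1) gives the last inequality. ∎

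### 3.2. Large active and small blocked squares (M-problem)

**Theorem 2.** *There are absolute constants $c,C>0$ such that the following hold.*

*(a) If $r\ge4$ and $8\lambda(1+\ln r)<1$, then $\theta=0$.*

*(b) For each $a_0<\ln2$ there is $r_0$ such that $\theta=0$ whenever $r\ge r_0$ and $\lambda\ln r\le a_0$.*

*(c) For all $k$, $m$ and $\rho$, one has $1-\theta\le Cr^{-c\rho}$.*

By (b), (c) and (2.1), there are absolute constants $c',C'>0$ such that, as $r\to\infty$ and uniformly in $m$,

$$\frac{\ln2-o(1)}{\ln r}\le\rho_c\le\frac{C'}{\ln r},\tag{3.2}$$

$$c'\,\frac{\ln r}{r^2}\le1-p_c\le(1+o(1))\,\frac{\log_2r}{r^2}.\tag{3.3}$$

Part (a) also gives $1-p_c\le8(1+\ln r)/r^2$ for every $r\ge4$.

The convergence $p_c\to1$ is thus caused by the area weight $r^2$ in (2.1). With equal squares, at least 32% of the attempts must be active. With small enough blocked squares, any positive fraction suffices. The data of [9] already point this way: $p_c=0.782$ at $k=2$, $m=1$ corresponds to $\rho_c\approx0.47$, below the value 0.60 for equal squares.

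The logarithm comes from the corners. Small squares soon block the middle of a side, but a large square can still attach by a short contact near its end. Each small square landing there shortens the free segment by a random factor of order one. About $\ln r$ landings are needed to close it, and before each one a large square has another chance.

#### 3.2.1. Continuous time

Assume $r\ge4$ from now on. A *port* of an active square is a site adjacent to one of its sides, together with a direction along that side. The ports with the same side and direction form a *window*, so a square has eight windows.

Number the ports of a window by the length $\ell=1,\dots,k$ of the contact made by their large trial square. For a square at $z$, port $\ell$ of the top-right window (top side, rightward direction) offers the position $z+(k-\ell,k)$.

At the birth of an active square, start two independent Poisson clocks at each of its ports: a *large* one of rate $\lambda$ and a *small* one of rate 1. A ring triggers the corresponding attempt with probability $1/d$. Every perimeter site is then tried at the same rate, which reproduces section 2. The total rate is at most linear in the number of squares, so the process is defined for all times.

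Consider the large trial square $S$ of port $\ell$. Number its contact sites $j=0,\dots,\ell-1$ in the direction of the window. The *guards* of the port are the small clocks at these sites that

- point forward, with $1\le j<\min(\ell,k-m)$, or
- point backward, with $m\le j<\min(\ell,k-1)$.

Their trial squares lie inside $S$. Their sites are not corners of $S$, and so have $d=1$ while $S$ is vacant. Hence $S$ is never vacant after a guard has rung. Since $k\ge2m+2$, the number $g_\ell$ of guards satisfies

$$g_\ell=\ell-1\ \ (\ell\le m),\qquad g_\ell\ge\ell\ \ (\ell>m),\qquad g_\ell=2\ell-m-1\ \ (m<\ell\le k-m).\tag{3.4}$$

#### 3.2.2. Finite clusters

*Proof of (a).* Condition on the history up to the birth of a square, and fix one of its windows. A port $\ell>m$ gives a child only if its large clock rings before all its guards. This has probability at most $\lambda/\ell$.

All trial squares of the ports $\ell\le m$ contain the site of port 1, so at most one of them is deposited. At each port, the small trial square is vacant whenever the large one is. The rate of large depositions is therefore at most $\lambda$ times that of small ones. These ports together give a child with probability at most $\lambda$.

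The mean number of children is thus at most

$$8\lambda\Big(1+\sum_{\ell=m+1}^k\frac1\ell\Big)\le8\lambda(1+\ln r).$$

If this is below 1, the mean sizes of successive generations are summable. ∎

*Proof of (b).* Choose $\pi$ with $1-e^{-a_0}<\pi<1/2$. Let $\mathcal C$ be the cluster of the origin in bond percolation with parameter $\pi$. By (F2) and (F3), fix $n\ge1$ with $\mathsf E\big[|\mathcal C|\,1_{|\mathcal C|>n}\big]\le1/2$. Call a port *regular* if $m<\ell\le k/(4n)$.

Condition on the history up to the birth of a square $A$. Its generations $0,\dots,n$ occupy at most $N=(2n+1)^2$ cells. By the proof of (a), each of these squares has a child through an irregular port with probability at most $8\lambda(1+4n)$. Lines of descent that use an irregular port therefore contribute at most $8\lambda(1+4n)N^2$ to the mean size of generation $n$. This tends to zero as $r\to\infty$.

A regular child is displaced from its parent by $k(\pm1,\pm1)$, up to an error $k/(4n)$. To each descendant through at most $n$ regular steps, assign the sum of its vectors $(\pm1,\pm1)$. This is a vertex of a rotated square lattice. Two descendants with the same vertex would overlap. The clocks of these descendants can therefore be assigned to the vertices in advance.

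Open the arrow from a vertex towards a corner if, in one of the two windows pointing to that corner, the large clock of a regular port rings before its guards. Different arrows use disjoint clocks, so they are independent.

Given the guards, an arrow is closed with probability $e^{-\lambda Y}$, where $Y$ is the sum of the first guard times of these ports. By (3.4),

$$\mathsf EY\le\sum_{m<\ell\le k/4}\frac2{2\ell-m-1}\le1+\ln r.$$

By Jensen's inequality, an arrow is open with probability at most $1-e^{-\lambda(1+\ln r)}$, which is at most $\pi$ for large $r$.

An exploration of the vertices reachable by open arrows examines each bond at most once. The reachable set is therefore stochastically dominated by $\mathcal C$. It has more than $n$ vertices if a regular descendant of generation $n$ exists.

The mean number of descendants of $A$ in generation $n$ is thus at most $1/2+o(1)$, uniformly in the history. Iterating over generations $n,2n,\dots$ gives $\theta=0$. ∎

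#### 3.2.3. Infinite clusters

The comparison with bond percolation cannot be reversed, because neighbouring branches obstruct each other. Part (c) is proved by a coarse-grained contour argument of the usual Peierls type [14]. Lemma 1 shows that growth rarely stops at an exposed corner, and Lemma 2 that it rarely stops along a long flat front. Lemma 3 shows that one of the two must occur near every part of the boundary of a finite cluster.

Put $a=\rho\ln r$. By enlarging $C$, it suffices to treat $a$ above an absolute constant. Then $r\ge e^a$ is large too. From here on, positions are measured in units of $k$, so any two differ by at least 1 in some coordinate. Let $\mathcal A$ be the set of positions of all active squares ever deposited.

The *zone* of the top-right window of a square at $z$ is

$$z+(-\tfrac12,3)\times(-\tfrac1r,3).$$

The other zones are defined by symmetry. A window is *clear* while its zone contains the position of no other active square. A cell is *dead* if it holds an active square with a window that stays clear forever.

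Let $h=\lfloor k/4\rfloor$. For $\ell\le h$, count the small clocks of the square whose trial squares overlap the large trial square of port $\ell$. There are $\ell+m-1$ forward and $\ell$ backward clocks on the same side, and $m-1$ on the adjacent side. These sets increase with $\ell$ and have size

$$b_\ell=2(\ell+m-1).$$

Let $\xi_\ell$ be the time of their first ring. The window *fires* when, for some $\ell\le h$, the large clock of port $\ell$ rings before $\xi_\ell$.

**Lemma 1.** *A window that fires while clear produces a child in its zone. A window never fires with probability at most $2e^{-a/2}$. Hence a cell is dead with probability at most $16e^{-a/2}$.*

*Proof.* Use lattice units, and take the top-right window of a square with lower-left site $(x,y)$. Its large trial squares with $\ell\le h$ lie in

$$[x+k-h,\,x+2k-2]\times[y+k,\,y+2k-1].$$

Another active square at $(x',y')$, together with its neighbouring sites and all its small trial squares, lies in

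$$[x'-m,\,x'+k+m-1]\times[y'-m,\,y'+k+m-1].$$

Since $h,m\le k/4$, these rectangles are disjoint when the second square is outside the zone. At the firing time, the trial square is therefore vacant and $d=1$. It is deposited, and its position lies in the zone.

The probability is estimated by the argument for independence of records [17]. Let $\mathcal S_\ell$ consist of the $b_\ell$ small clocks above and the large clocks of ports $1,\dots,\ell$. Let $E_\ell$ be the event that the large clock of port $\ell$ rings first in $\mathcal S_\ell$. By lack of memory, $E_\ell$ is independent of the order of the first rings within $\mathcal S_{\ell-1}$. So the events $E_\ell$ are independent. Each implies firing, and

$$\mathsf P(E_\ell)=\frac{\lambda}{b_\ell+\lambda\ell}\ge\frac{\rho}{2(\ell+m-1)}.$$

Since $\sum_{\ell\le h}(\ell+m-1)^{-1}\ge\ln(r/4)$, the probability that none occurs is at most $(4/r)^{\rho/2}\le2e^{-a/2}$. ∎

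For $w\in\frac14\mathbb Z^2$, a *plate* consists of the two rectangles

$$F=w+[0,6)\times[0,1),\qquad G=w+[-1,7]\times[1,4].$$

It is *stalled* if $\mathcal A$ meets $w+[0,6)\times[\frac14,1)$ and misses $G$. Its *support* is the set of cells of the points of $w+[-4,10]\times[-2,5]$, and has at most 120 elements. The images under the eight lattice symmetries fixing the origin are also plates.

**Lemma 2.** *There is an absolute constant $\delta>0$ with the following property. Take $i$ plates with disjoint supports and $j$ distinct cells outside them. The probability that all the plates are stalled and all the cells are dead is at most $(1-\delta)^i(16e^{-a/2})^j$.*

*Proof.* *Step 1: in a stalled plate, some square is born in $F$ with a clear top window.* Use coordinates relative to $w$. The points of $\mathcal A\cap F$ are horizontally at least 1 apart, so there are at most six. List them by decreasing height, and cut the list at the first drop of at least $1/r$, if there is one. The upper group has heights at least $1/4-5/r\ge1/r$.

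Let $A$ be the first-born square of this group. Take its top-right window if its abscissa is below 3, and its top-left window otherwise. Any other point of $\mathcal A$ in the zone has height in $(0,1)$, because $\mathcal A$ misses $G$. Its horizontal distance from $A$ is then in $[1,3)$, in the direction of the window, so it lies in $F$. Its height exceeds that of $A$ minus $1/r$, so it belongs to the upper group. It is therefore born after $A$.

*Step 2: an event that prevents stalling.* Let $\tau$ be the first time a square is born in $F$ with a clear top window. Select such a window by a fixed rule.

Prepare in advance 120 independent sets of clocks, one with a designated window. At time $\tau$, give that set to the newborn square, matching the designated window to the selected one. Give the other sets to the other cells of the support. They replace the old clocks at once in cells holding an active square, and otherwise start when one is born. As $\tau$ is a stopping time, the law of the growth is unchanged.

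Fix $T\le1/m$. For a port, let $\eta$ be the time of the first ring among its guards, with $\eta=\infty$ if there are none. Define

$$W=\sum_{\ell\le h}\min(T,\xi_\ell),\qquad V=\sum\min(T,\eta).$$

The first sum refers to the designated window. The second runs over all the remaining ports of the 120 sets.

Let $H$ be the event that the designated window fires before $T$, and that no remaining port has a large ring before its time $\min(T,\eta)$. Conditioning on the small clocks gives

$$\mathsf P(H)=\mathsf E\big[(1-e^{-\lambda W})e^{-\lambda V}\big].\tag{3.5}$$

Any square born in the zone has its parent in the support. On $H$, no remaining port gives a child during $(\tau,\tau+T)$. So the window stays clear until it produces a child, which it does by Lemma 1. This child lies in $G$. Together with step 1, this shows that a stalled plate implies the failure of $H$.

*Step 3: the probability of $H$.* Put $f(b)=\int_0^Te^{-bt}\,dt$, so that $\mathsf EW=\sum_{\ell\le h}f(b_\ell)$. At $T=1/m$,

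$$\lambda\,\mathsf EW\ge\tfrac12(1-e^{-2})\lambda\ln(r/4)\ge1$$

for large $a$. By continuity, choose $T\le1/m$ with $\lambda\,\mathsf EW=1$.

Each term of $W$ has second moment

$$2\iint_{s,t\ge0,\ s+t<T}e^{-b_\ell(s+t)}\,ds\,dt\le2f(b_\ell)^2.$$

Minkowski's inequality gives $\mathsf EW^2\le2(\mathsf EW)^2$. The Paley–Zygmund inequality then gives $\mathsf P(\lambda W\ge1/2)\ge1/8$.

Extend the formula for $b_\ell$ to all $\ell\le k$. By (3.4), $b_\ell\le2g_\ell+2m$. Since $mT\le1$,

$$f(b_\ell)\ge e^{-2}f(2g_\ell)\ge f(g_\ell)/15.$$

Moreover, $f(b_\ell)$ decreases with $\ell$, and $k\le5h$. Hence $\lambda\,\mathsf EV\le K$, where $K=120\cdot8\cdot15\cdot5$.

By Markov's inequality, $\mathsf P(\lambda V>16K)\le1/16$. So $\lambda W\ge1/2$ and $\lambda V\le16K$ hold together with probability at least $1/16$. By (3.5),

$$\mathsf P(H)\ge\delta:=\tfrac1{16}(1-e^{-1/2})e^{-16K}.$$

*Step 4: several plates and cells.* Perform step 2 for all $i$ plates, with independent prepared clocks. Assign further independent clocks to the $j$ cells. The event in the lemma forces each plate's event $H$ to fail, and each cell to have a window that never fires. These conditions concern disjoint families of prepared clocks, so their probabilities multiply. ∎

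Now put $n=\lceil a\rceil$, $L=20n$ and $R=4L^2$. For large $a$, one has $L/r\le1/4$. A *wall* is a row of $n$ plates at $w+(20i,0)$, $0\le i<n$, or a symmetric image of such a row. It is stalled if all its plates are. Their supports are disjoint.

**Lemma 3.** *If a point $o$ is at Euclidean distance between $R$ and $2R$ from $\mathcal A$, then a dead cell or the whole support of a stalled wall lies within distance $3R$ of $o$.*

*Proof.* Suppose there is no such dead cell. Let $z_0$ be a point of $\mathcal A$ nearest to $o$, and use coordinates $(u,v)$ relative to $z_0$. By symmetry, $o=(\alpha,\beta)$ with $0\le\alpha\le\beta$ and $\beta\ge R/\sqrt2$.

The disc $u^2+v^2<2(\alpha u+\beta v)$ contains no point of $\mathcal A$. By the choice of $R$, it contains the rectangles

$$[0,L]\times[\tfrac14,5]\qquad\text{and}\qquad[-\tfrac12,0]\times[1,3].\tag{3.6}$$

Suppose $z_j=(u_j,v_j)\in\mathcal A$ satisfies $j\le u_j\le L-3$ and $-j/r\le v_j<1/4$, as $z_0$ does. Its cell is not dead, so its top-right zone contains another point $z_{j+1}\in\mathcal A$.

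This point has $u_{j+1}\ge0$. For $j\ge1$ that is immediate. For $j=0$, a negative abscissa would force $v_1\ge1$ by non-overlap, contrary to the second rectangle in (3.6). The first rectangle now gives $v_{j+1}<1/4$. Also $v_{j+1}>v_j-1/r$, so non-overlap gives $1\le u_{j+1}-u_j<3$.

The chain continues until its abscissa exceeds $L-3$. Its heights stay in $[-\frac14,\frac14)$, and its horizontal gaps are below 3.

Choose a point $w$ of the grid $\frac14\mathbb Z^2$ with relative coordinates in $[1,2)\times[-\frac34,-\frac12]$. For each plate of the wall at $w$, the rectangle $G$ lies in the first rectangle of (3.6), and the chain supplies the required point of $F$. The wall is stalled. Its support is within distance $R$ of $z_0$. ∎

*Proof of (c).* Call a site of the coarse lattice $R\mathbb Z^2$ *bad* if the conclusion of Lemma 3 holds for it. Each site has at most $C_1R^2$ candidate cells and walls, with $C_1$ absolute. By Lemma 2, any $s$ sites at mutual distances at least $7R$ are all bad with probability at most $q^s$, where

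$$q=C_1R^2\big[16e^{-a/2}+(1-\delta)^n\big]\le C_2e^{-c_2a}.$$

Here $c_2,C_2>0$ are absolute, because $R$ grows only polynomially with $a$.

If $\mathcal A$ is finite, apply (F1) to the coarse sites within distance $R$ of $\mathcal A$. Every site of the resulting circuit is bad, by Lemma 3. There are at most $j8^j$ circuits of length $j$ around the origin. Each contains at least $j/49$ sites that are congruent modulo $7R$ in both coordinates. Therefore, for large $a$,

$$1-\theta\le\sum_{j\ge4}j\,8^jq^{j/49}\le Ce^{-ca}=Cr^{-c\rho}.\qquad∎$$

## 4. Conclusion

Bounds were proved for the percolation thresholds of parallel squares in single-cluster growth. In the E-problem, $1-p_s\le p_c\le1-p_{24}$ for every $k$. In the M-problem, the numerical observation $p_c\to1$ of [9] was sharpened to

$$1-p_c\asymp(m/k)^2\ln(k/m),\qquad\rho_c\asymp1/\ln(k/m)\qquad(k/m\to\infty).$$

Blocked squares offered with any fixed probability below 1 thus fail to stop the growth once they are small enough. The proof of this law relies on the corner placement in step 3 of the algorithm.

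The constants in Theorem 2(c) are very poor, so the lower bound in (3.3) gives no numerical information at the sizes simulated in [9]. Whether $\rho_c\ln(k/m)$ converges remains open; any limit is finite and at least $\ln2$. The conjectured E-problem limit 0.75 lies inside the interval (3.1) and is not decided here. The jamming concentration was not treated.
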